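# Amplifying Failures of Multiplication in the Homogeneous Coordinate Ring

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth projective toric variety of dimension $n$, and let $S$ be its homogeneous coordinate ring, graded by ${\rm Pic}(X)$ as in [Cox]. In 1997, Oda asked whether $S$ multiplies as well as the coordinate ring of $\mathbb P^n$ does (see [Oda]):

$$
S_\alpha\cdot S_\beta=S_{\alpha+\beta}\quad\text{whenever $\alpha$ is ample and $\beta$ is nef.}\tag{O}
$$

We write (O) for the assertion that this holds for every such $X$, in every dimension. It contains Oda's conjecture that smooth lattice polytopes are normal. The answer is affirmative for surfaces (see [Fakhruddin] and [Haase et al.]). Normality was recently proved in dimension three by Curtis and Liu (see [Haase and Huang]), and for combinatorial products of simplices in [Curtis, Le and Lowen].

An approximate form of (O) is classical. One has $S_{\alpha+k\beta}\cdot S_\beta=S_{\alpha+(k+1)\beta}$ for $k\ge n$, by an argument that does not use smoothness. This paper shows that the approximate and exact forms cannot be separated: *replacing $n$ by any function that is $o(n)$ would prove* (O), *and with it the normality conjecture*. We do not decide (O), and in this respect the paper falls short of its goal. What we prove is a dichotomy and several equivalent forms of the question. The paper has three sections.

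In §1, we measure the failure of (O) in dimension $n$ by an integer $\delta(n)$. We show that $\delta(n)/n$ tends to a constant $\theta$, and that (O) holds if and only if $\theta=0$.

In §2, we turn to unbounded smooth polyhedra. The same constant $\theta$ controls how far their generators can lie above their vertices. It follows that (O) is equivalent to an exact degree bound, which is a statement about certain classes on the boundary of the ample cone.

In §3, we show that (O) is equivalent to the existence of nef partitions on toric Fano manifolds. It is even enough to treat decompositions $-K_X=\alpha+k\beta$ with $k\ge\varepsilon n$, for every $\varepsilon>0$. We settle the range $k>(n+1)/2$.

The method is the familiar tensor power trick, applied to two standard constructions: projective bundles, and the simplicial wedge of [Bahri et al.] and [Choi and Park]. We work over $\mathbb C$, and general facts about toric varieties can be found in [Cox, Little and Schenck].

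## §1. The Defect

Let $\Delta$ be the fan of $X$. Then $S=\mathbb C[x_\rho:\rho\in\Delta(1)]$, where $x_\rho$ has degree $[D_\rho]$. Given $\gamma\in{\rm Pic}(X)$, set

$$
P_\gamma=\Big\{a\in\mathbb R_{\ge0}^{\Delta(1)}:\ \textstyle\sum_\rho a_\rho[D_\rho]=\gamma\Big\}.
$$

The integer points of $P_\gamma$ are the exponents of the monomials of $S_\gamma$. We will use the following facts (see [Cox, Little and Schenck, Chapter 6]).

- If $\gamma$ is nef, then $P_\gamma$ is a lattice polytope of dimension at most $n$.
- If $\gamma$ and $\gamma'$ are nef, then $P_{\gamma+\gamma'}=P_\gamma+P_{\gamma'}$.
- If $\gamma$ is ample, then the vertices of $P_\gamma$ correspond to the maximal cones $\sigma\in\Delta$. The vertex for $\sigma$ has support $\Delta(1)-\sigma(1)$.

**Definition 1.1.** *A monomial of $S$ is $\beta$-free if no monomial of degree $\beta$ divides it. The defect $\delta(n)$ is the largest $k\ge1$ such that $S_{\alpha+k\beta}$ contains a $\beta$-free monomial, for some smooth projective toric $X$ of dimension $n$, some ample $\alpha$ and some nef $\beta$. If there is no such $k$, then $\delta(n)=0$.*

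Thus $\delta(n)$ is the least integer such that $S_{\alpha+k\beta}\cdot S_\beta=S_{\alpha+(k+1)\beta}$ always holds in dimension $n$ for $k\ge\delta(n)$. In particular, (O) says that $\delta(n)=0$ for all $n$. The next lemma shows that the definition makes sense. Its first part is the classical bound, which for $\alpha=\beta$ goes back to [Ewald and Wessels].

**Lemma 1.2.** *We have $\delta(n)\le n$ and $\delta(n)\le\delta(n+1)$.*

**Proof.** Let $a$ be an integer point of $P_{\alpha+k\beta}=P_\alpha+kP_\beta$. By Carathéodory's theorem, we can write

$$
a=p+\lambda_0b_0+\cdots+\lambda_nb_n,\qquad p\in P_\alpha,\quad \lambda_i\ge0,\quad \textstyle\sum_i\lambda_i=k,\tag{1}
$$

where the $b_i$ are vertices of $P_\beta$. If $k\ge n+1$, then some $\lambda_i\ge1$. All of these vectors are nonnegative, so $x^{b_i}$ divides $x^a$. This proves the first inequality.

For the second, pass to $X\times\mathbb P^1$. Add the hyperplane class of $\mathbb P^1$ to $\alpha$, keep $\beta$, and multiply the $\beta$-free monomial by one of the two new variables. ∎

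Here is the main result of this section:

**Theorem 1.3.** *Let $\theta=\sup_n\delta(n)/(n+1)$, so that $0\le\theta\le1$. Then:*

*(i) $\delta(n)/n$ converges to $\theta$.*

*(ii) (O) holds if and only if $\theta=0$.*

*(iii) If (O) fails in dimension $n_0$, then for every $n$ we have*
$$\delta(n)\ge\Big\lfloor\frac{n+1}{n_0+1}\Big\rfloor-1 .$$

A product of copies of $X$ does not increase the defect. The proof therefore uses a projective bundle over the product, in which the defects of the factors add.

Fix $\alpha$ ample, $\beta$ nef and $q\ge2$. Write $\gamma_j$ for the pullback of $\gamma\in{\rm Pic}(X)$ from the $j$th factor of $X^q$, and let

$$
X_q=\mathbb P\big(\mathcal O(\beta_1)\oplus\cdots\oplus\mathcal O(\beta_q)\big)\longrightarrow X^q
$$

be the bundle of rank one quotients, with tautological class $\xi$. This is a smooth projective toric variety of dimension $q(n+1)-1$, and ${\rm Pic}(X_q)={\rm Pic}(X)^q\oplus\mathbb Z\xi$. Its homogeneous coordinate ring has variables $x_{\rho,j}$ of degree $[D_\rho]_j$ and $u_j$ of degree $\xi-\beta_j$ (see [Cox, Little and Schenck, §7.3]).

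**Proposition 1.4.** *The class $\xi$ is nef, and $\alpha'=\xi+\sum_j\alpha_j$ is ample. If $k\ge1$ and $x^a\in S_{\alpha+k\beta}$ is $\beta$-free, then*

$$
\prod_{j=1}^q\Big(u_j^k\prod_\rho x_{\rho,j}^{a_\rho}\Big)\tag{2}
$$

*is a $\xi$-free monomial of degree $\alpha'+(qk-1)\xi$.*

**Proof.** The bundle $\bigoplus_j\mathcal O(\beta_j)$ is globally generated, so $\xi$ is nef. The class $\alpha'$ is tautological for $\bigoplus_j\mathcal O(\beta_j+\sum_i\alpha_i)$. This is a sum of ample line bundles, so $\alpha'$ is ample.

The $j$th factor of (2) has degree $k(\xi-\beta_j)+\alpha_j+k\beta_j=\alpha_j+k\xi$. Summing over $j$ gives the stated degree.

A monomial of degree $\xi$ contains exactly one of the variables $u_j$, to the first power, and the rest of it has degree $\beta_j$. Since $S_0=\mathbb C$, the rest involves only the variables $x_{\rho,j}$ for that $j$. If such a monomial divided (2), then a monomial of degree $\beta$ would divide $x^a$. ∎

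**Proof of Theorem 1.3.** Proposition 1.4 gives $\delta(q(m+1)-1)\ge q\,\delta(m)-1$ for all $m\ge1$ and $q\ge2$. This is trivially true for $q=1$ as well. Since $\delta$ is nonnegative and nondecreasing, we get

$$
\delta(n)\ \ge\ \Big\lfloor\frac{n+1}{m+1}\Big\rfloor\,\delta(m)-1\qquad\text{for all }m,n\ge1 .
$$

Taking $m=n_0$ proves (iii). Letting $n\to\infty$ shows that $\liminf\delta(n)/n\ge\delta(m)/(m+1)$ for every $m$. Since $\delta(n)\le\theta(n+1)$ by definition, (i) follows. Finally, $\theta=0$ exactly when every $\delta(n)$ vanishes, which is (ii). ∎

**Corollary 1.5.** *If $\liminf\delta(n)/n=0$, then every smooth lattice polytope is normal.*

**Proof.** By Theorem 1.3, (O) holds. Apply it to the pairs $(k\alpha,\alpha)$ for $k\ge1$. ∎

## §2. Generators of Smooth Polyhedra

Let $M\simeq\mathbb Z^n$, and let $P\subset M_{\mathbb R}$ be an $n$-dimensional polyhedron which has at least one vertex and whose vertices lie in $M$. We call $P$ *smooth* if the primitive edge vectors at each vertex form a basis of $M$.

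**Definition 2.1.** *A grading of a smooth polyhedron $P$ is a homomorphism $h:M\to\mathbb Z$ which takes the value $1$ on the primitive outward vector of every unbounded edge.*

Fix a grading. Let $C$ be the recession cone of $P$, and set $Q=C\cap\{h=1\}$. The cone $C$ is generated by the directions of the unbounded edges. Hence $h>0$ on $C-\{0\}$, and $Q$ is the convex hull of their primitive vectors.

Let $d(P)$ be the largest value of $h$ at a vertex. A point $m\in P\cap M$ is a *generator* if $m-u\notin P$ for all $u\in Q\cap M$. Every vertex is a generator. We set

$$
g(n)=\sup\,\big(h(m)-d(P)\big),
$$

where the supremum is over all generators of all graded smooth polyhedra of dimension $n$. Thus $g(n)\ge0$, and clearly $g(1)=0$.

**Theorem 2.2.** *For $n,n'\ge1$, we have:*

*(i) $\delta(n)\le g(n+1)\le\delta(n)+1$.*

*(ii) $g(n+n')\ge g(n)+g(n')$.*

*(iii) $g(n)\le\theta n$, and $g(n)/n$ converges to $\theta$.*

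*In particular, (O) holds if and only if every generator of every graded smooth polyhedron $P$ has degree at most $d(P)$.*

To compare $g$ with $\delta$, we slice $P$ above its vertices. This is the polyhedral form of reduction by a circle action. Write $P_t=P\cap\{h=t\}$.

**Lemma 2.3.** *Let $P$ be an unbounded graded smooth polyhedron of dimension $n+1\ge2$, and let $d=d(P)$. There is a smooth projective toric variety of dimension $n$, with an ample class $\alpha$ and a nef class $\beta$, such that $Q$ is the polytope of $\beta$ and $P_{d+1+k}$ is the polytope of $\alpha+k\beta$ for every $k\ge0$. Moreover, $P_{d+1+k}=P_{d+1}+kQ$.*

**Proof.** Let $t>d$. The slice $P_t$ is bounded, and it meets no vertex and no bounded edge of $P$. Its vertices are therefore the points

$$
v_e(t)=p_e+(t-h(p_e))\,u_e ,
$$

where $e$ runs over the unbounded edges, $p_e$ is the vertex of $e$, and $u_e$ is its primitive vector. These are lattice points when $t$ is an integer.

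Let $u_e,w_1,\dots,w_n$ be the primitive edge vectors at $p_e$. The tangent cone of $P_t$ at $v_e(t)$ is generated by the vectors $w_i-h(w_i)u_e$. Since $h(u_e)=1$, these form a basis of $M\cap\ker h$. Hence the normal fan of $P_t$ is smooth and independent of $t$. Its maximal cones $\sigma_e$ are indexed by the unbounded edges.

Choose $u_0\in M$ with $h(u_0)=1$, and translate each slice into $\ker h$ by the corresponding multiple of $u_0$. The support function of $P_t$ is given on $\sigma_e$ by $v_e(t)-tu_0$. Divide by $t$ and let $t\to\infty$. It follows that the support function of $Q$ is given on $\sigma_e$ by $u_e-u_0$. So $Q$ defines a nef class $\beta$. Comparing support functions gives $P_{t+1}=P_t+Q$. Now let $\alpha$ be the class of $P_{d+1}$. ∎

**Proof of Theorem 2.2.** (i) Let $m$ be a generator of a graded smooth polyhedron $P$ of dimension $n+1$. Suppose that $h(m)=d(P)+1+k$ with $k\ge1$. Then $P$ is unbounded, and by Lemma 2.3, $m$ gives a $\beta$-free monomial of degree $\alpha+k\beta$. Hence $k\le\delta(n)$, which proves the upper bound.

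For the lower bound, start with $X$, an ample class $\alpha=[\sum a_\rho D_\rho]$ and a nef class $\beta=[\sum b_\rho D_\rho]$. Let $n_\rho$ be the primitive generator of $\rho$, and consider

$$
P=\{(m,t)\in\mathbb R^n\times\mathbb R:\ t\ge0,\ \ \langle m,n_\rho\rangle\ge-a_\rho-tb_\rho\ \text{ for all }\rho\}.
$$

Every slice $P_t$ with $t\ge0$ has normal fan $\Delta$. So the vertices of $P$ lie at height $0$, with one vertex for each maximal cone $\sigma$. The facet normals at this vertex are $(0,1)$ and the vectors $(n_\rho,b_\rho)$ for $\rho\in\sigma(1)$. They form a lattice basis, so $P$ is smooth.

The unbounded edge at this vertex has direction $(m_\sigma,1)$, where $m_\sigma$ is the vertex of the polytope of $\beta$ belonging to $\sigma$. Thus $h=t$ is a grading, $d(P)=0$, and $Q$ is the polytope of $\beta$ placed at height $1$. For $k\ge1$, a $\beta$-free monomial of degree $\alpha+k\beta$ gives a generator of degree $k$. Hence $\delta(n)\le g(n+1)$.

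(ii) The product of two graded smooth polyhedra $P$ and $P'$ is smooth. It is graded by $h+h'$, and $d(P\times P')=d(P)+d(P')$. Let $(u,u')$ be a lattice point of degree $1$ in the recession cone $C\times C'$. Then $h(u)$ and $h'(u')$ are nonnegative integers with sum $1$, so $u=0$ or $u'=0$. It follows that $(m,m')$ is a generator whenever $m$ and $m'$ are. This proves (ii).

(iii) By (i) and Theorem 1.3, $g(n)/n$ converges to $\theta$. By (ii), $g(n)/n\le g(qn)/(qn)$ for all $q$. Letting $q\to\infty$ gives $g(n)\le\theta n$.

The last assertion follows from (iii) and Theorem 1.3(ii). ∎

Applied directly to the slices of $P$, (O) only bounds the degree of a generator by $d(P)+1$. The reason is that the slice $P_{d(P)}$ defines a class which is nef but need not be ample. Theorem 2.2 shows that (O) extends itself to these boundary classes.

The dimension needed for this is explicit. Since $2g(n)\le g(2n)\le\delta(2n-1)+1$, we get the following test:

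**Corollary 2.4.** *If a graded smooth polyhedron $P$ of dimension $n$ has a generator of degree greater than $d(P)$, then (O) fails in dimension $2n-1$.* ∎

Here is a special case that involves no projective variety in its hypothesis.

**Corollary 2.5.** *Let $I\subset\mathbb C[z_1,\dots,z_n]$ be a nonzero integrally closed monomial ideal whose normalized blow-up is smooth. If (O) holds in dimension $2n-1$, then the largest degree of a minimal generator of $I$ is attained at a vertex of its Newton polyhedron.*

**Proof.** The normal fan of the Newton polyhedron $P$ is the fan of the normalized blow-up, so $P$ is smooth. Its recession cone is $\mathbb R^n_{\ge0}$. Hence total degree is a grading, and $Q\cap M$ consists of the standard basis vectors. Since $I$ is integrally closed, its monomials are the lattice points of $P$, and its minimal generators are the generators of $P$. Now apply Corollary 2.4. ∎

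## §3. Nef Partitions

A *nef partition* of a toric Fano variety divides $\Delta(1)$ into subsets $E_0,\dots,E_s$ such that each divisor $\sum_{\rho\in E_i}D_\rho$ is nef (see [Batyrev and Borisov]). It is the datum needed to write down the mirror of a complete intersection. Its existence for prescribed classes has been studied for weighted complete intersections (see [Przyjalkowski and Shramov] and [Ovcharenko]).

Call a class *reduced* if it is the degree of a squarefree monomial of $S$. The product of all the variables has degree $-K_X$. Thus $\beta$ is reduced if and only if this product is not $\beta$-free.

**Theorem 3.1.** *The following are equivalent, where $X$ runs over smooth projective toric varieties and $n=\dim X$:*

*(i) Assertion (O).*

*(ii) If $-K_X=\alpha+\beta_1+\cdots+\beta_s$ with $\alpha$ ample and the $\beta_i$ nef, then there is a nef partition whose parts have classes $\alpha,\beta_1,\dots,\beta_s$.*

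*(iii) If $-K_X=\alpha+\beta$ with $\alpha$ ample and $\beta$ nef, then $\beta$ is reduced.*

*(iv) For every $\varepsilon>0$, there is $n_\varepsilon$ with the following property. If $n\ge n_\varepsilon$ and $-K_X=\alpha+k\beta$, with $\alpha$ ample, $\beta$ nef and $k\ge\varepsilon n$, then $\beta$ is reduced.*

The proof replaces each variable $x_\rho$ by several variables of the same degree. This is the wedge construction. We include the properties we need.

**Lemma 3.2.** *Given integers $a_\rho\ge1$ for $\rho\in\Delta(1)$, there is a smooth projective toric variety $X'$ with ${\rm Pic}(X')={\rm Pic}(X)$ such that:*

*(i) The homogeneous coordinate ring of $X'$ has variables $x_{\rho,i}$, for $1\le i\le a_\rho$, and $x_{\rho,i}$ has degree $[D_\rho]$.*

*(ii) A class which is ample (resp. nef) on $X$ is ample (resp. nef) on $X'$.*

**Proof.** For $\gamma$ ample on $X$, consider the polytope

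$$
P'_\gamma=\Big\{(y_{\rho,i}):\ y_{\rho,i}\ge0,\ \ \textstyle\sum_{\rho,i}y_{\rho,i}[D_\rho]=\gamma\Big\}.
$$

Let $M'$ be the lattice of integer solutions of $\sum y_{\rho,i}[D_\rho]=0$.

A point of $P'_\gamma$ is a vertex if and only if the classes indexed by its support are linearly independent. So a vertex has at most one nonzero coordinate for each $\rho$, and summing over $i$ gives a vertex of $P_\gamma$. The vertices of $P'_\gamma$ are therefore obtained by choosing a maximal cone $\sigma$ together with one index $i$ for each $\rho\notin\sigma(1)$. In particular, their supports do not depend on $\gamma$.

Since $X$ is smooth, the classes $[D_\rho]$ for $\rho\notin\sigma(1)$ form a basis of ${\rm Pic}(X)$. Hence each vertex of $P'_\gamma$ is integral, and the coordinates which vanish there form a basis of the dual of $M'$. Thus $P'_\gamma$ is a smooth polytope whose normal fan is independent of $\gamma$. Let $X'$ be the toric variety of this fan.

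Every coordinate $y_{\rho,i}$ vanishes at some vertex, so it defines a facet. Distinct coordinates define distinct facets, because the coordinates vanishing at a vertex are independent. The rays of the new fan are thus indexed by the pairs $(\rho,i)$. The Picard group of $X'$ is the quotient by $M'$ of the free abelian group on these pairs, and this quotient is ${\rm Pic}(X)$. This proves (i).

The polytope of $\gamma$ on $X'$ is $P'_\gamma$, so $\gamma$ is ample on $X'$. If $\beta$ is nef on $X$, then $\gamma+k\beta$ is ample on $X'$ for all $k\ge0$. Hence $\beta$ is nef on $X'$. ∎

**Proof of Theorem 3.1.** Assume (i). Applying (O) repeatedly gives $S_{-K_X}=S_\alpha\cdot S_{\beta_1}\cdots S_{\beta_s}$. So $\prod_\rho x_\rho$ is a product of monomials of these degrees, and their supports form the required partition. Thus (i) implies (ii).

It is clear that (ii) implies (iii). Also, (iii) implies (iv), since $\alpha+(k-1)\beta$ is ample for $k\ge1$.

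We next show that (iii) implies (i). Suppose that (O) fails, and choose a $\beta$-free monomial $x^a\in S_{\alpha+\beta}$ with $\dim X$ as small as possible. Note that $\dim X\ge2$.

We claim that $a_\rho\ge1$ for all $\rho$. If $a_\rho=0$, then $a$ lies on the facet of $P_{\alpha+\beta}$ corresponding to $\rho$. This facet is the sum of the corresponding faces of $P_\alpha$ and $P_\beta$. These faces are the polytopes of the restrictions of $\alpha$ and $\beta$ to the smooth toric variety $D_\rho$, and the restrictions are ample and nef respectively. By minimality, $a$ is a sum of lattice points of the two faces. This contradicts the choice of $x^a$, and the claim follows.

Now apply Lemma 3.2 to the integers $a_\rho$. On $X'$, the class $\alpha$ is ample, the class $\beta$ is nef, and

$$
-K_{X'}=\textstyle\sum_\rho a_\rho[D_\rho]=\alpha+\beta .
$$

By (iii), some squarefree monomial in the $x_{\rho,i}$ has degree $\beta$. Replacing each $x_{\rho,i}$ by $x_\rho$ gives a monomial of degree $\beta$ which divides $x^a$. This contradiction proves (i).

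It remains to show that (iv) implies (iii). Suppose that (iii) fails on $X$, so that $\prod_\rho x_\rho\in S_{\alpha+\beta}$ is $\beta$-free. Apply Proposition 1.4 with $k=1$. The monomial (2) is then the product of all the variables of $X_q$. Hence

$$
-K_{X_q}=\alpha'+(q-1)\xi ,
$$

and $\xi$ is not reduced. For every $q\ge2$, we have

$$
q-1\ \ge\ \frac q2\ \ge\ \frac{\dim X_q}{2(n+1)} .
$$

So (iv) fails for $\varepsilon=1/(2(n+1))$, and the theorem is proved. ∎

The upper part of the range in (iv) can be settled directly:

**Proposition 3.3.** *If $-K_X=\alpha+k\beta$ with $\alpha$ ample, $\beta$ nef and $k>(n+1)/2$, then $\beta$ is reduced.*

**Proof.** Write the exponent vector $a=(1,\dots,1)$ in the form (1). Some $\lambda_i$ is at least $k/(n+1)$, so $\lambda_i>1/2$. Since $\lambda_ib_i\le a$ coordinatewise, every coordinate of the integer vector $b_i$ is less than $2$. Thus $x^{b_i}$ is a squarefree monomial of degree $\beta$. ∎

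Like Lemma 1.2, this argument uses nothing beyond Carathéodory's theorem. By Theorem 3.1, lowering the constant $1/2$ to every $\varepsilon>0$, even only in large dimensions, is equivalent to answering Oda's question affirmatively.

## References

A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, *Operations on polyhedral products and a new topological construction of infinite families of toric manifolds*, Homology Homotopy Appl. **17** (2015).

V. Batyrev and L. Borisov, *Dual cones and mirror symmetry for generalized Calabi–Yau manifolds*, arXiv:alg-geom/9402002.

S. Choi and H. Park, *Wedge operations and torus symmetries*, Tohoku Math. J. **68** (2016).

D. Cox, *The homogeneous coordinate ring of a toric variety*, J. Algebraic Geom. **4** (1995), 17–50.

D. Cox, J. Little and H. Schenck, *Toric Varieties*, Graduate Studies in Math. **124**, AMS, Providence, 2011.

J. Curtis, T. Le and C. Lowen, *On smooth combinatorial products of simplices*, arXiv:2609.25181.

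G. Ewald and U. Wessels, *On the ampleness of invertible sheaves in complete projective toric varieties*, Results Math. **19** (1991), 275–278.

N. Fakhruddin, *Multiplication maps of linear systems on smooth projective toric surfaces*, arXiv:math/0208178.

C. Haase and K. Huang, *Smooth 3-polytopes*, arXiv:2612.37894.

C. Haase, B. Nill, A. Paffenholz and F. Santos, *Lattice points in Minkowski sums*, Electron. J. Combin. **15** (2008), Note 11.

T. Oda, *Problems on Minkowski sums of convex lattice polytopes*, Oberwolfach, 1997; arXiv version, 2008.

M. Ovcharenko, *On the existence of nef-partitions for smooth well-formed Fano weighted complete intersections*, arXiv:2306.08611.

V. Przyjalkowski and C. Shramov, *Nef partitions for codimension 2 weighted complete intersections*, arXiv:1702.00431.
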